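\documentclass[prl,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Even-Odd Oscillation in the Ground State Energy of Spin Glasses on Bethe Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state energy per spin $e_d$ of the $\pm J$ spin glass on random $d$-regular graphs is proved to oscillate with the parity of $d$, as simulations have indicated since 2002, and the size of the effect is determined. The second difference $e_{d+1}-2e_d+e_{d-1}$ is at least $c/d$ for every large odd $d$. For all but $O(\sqrt N)$ connectivities up to $N$, it has sign $(-1)^{d+1}$ and exact order $1/d$. No large-connectivity expansion that ignores parity can therefore be accurate to order $1/d$. The same statements hold for the free energy at every temperature $T\le1/4$.
\end{abstract}
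\maketitle

Spin glasses on sparse random graphs retain the mean-field character of the Sherrington-Kirkpatrick (SK) model \cite{SK}, although each spin has only finitely many neighbors. Their low-temperature phase is described by the replica symmetry breaking (RSB) cavity method of M\'ezard and Parisi \cite{MP1,MP2}. At large connectivity $d$ the rescaled energy approaches the SK value, as proved for the closely related cut problems in Ref.~\cite{DMS}, and corrections have been computed by expanding in $1/d$ \cite{PT,DNR}. Such a series does not distinguish even from odd $d$. Boettcher \cite{B1,B2}, however, found numerically that the energies for even and odd $d\le25$ form two separate branches. To our knowledge, it has not been shown that this splitting persists, nor how large it is.

Meanwhile, the cavity method has acquired a rigorous basis. Interpolation shows that every RSB trial gives a bound \cite{FLT,PTal,LO} and that the limiting log-partition function is concave in the degree distribution \cite{Salez}. Regular graphs admit a variational formula over general spin distributions \cite{CP}. Recently the RSB bounds were proved sharp for Poissonian graphs \cite{OAI,Pan1}, and Panchenko characterized the spin distributions that RSB trials approximate \cite{Pan2}. These results express the energy as an infinite-dimensional extremum, but do not resolve its dependence on $d$ finely enough to detect parity.

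In this letter we prove that the splitting is real and of order $1/d$. We first show that the vertex term of any RSB trial is a moment sequence in the connectivity, for a positive measure on $[-1,1]$. The oscillation is the contribution of this measure near $-1$. We then show that, for a nearly optimal trial, a vertex has only $O(1)$ soft neighbors, yet has a small local field with probability at least of order $1/d$. The first fact preserves the parity of the local field, and the second makes it visible in the energy. These two estimates are rigorous counterparts of the pseudogap scaling known from marginal stability arguments and simulations \cite{PP,BKS}.

A Bethe lattice is a uniformly random $d$-regular graph on an even number $n$ of vertices. Its bonds carry independent uniform signs $J_{ij}$, and $H=-\sum_{\{ij\}}J_{ij}x_ix_j$ with $x_i=\pm1$. Let
\begin{equation}
\Phi_d=\lim_{n\to\infty}\frac1{\beta n}\E\ln\sum_xe^{-\beta H},\qquad e_d=-\Phi_d,\qquad D_d=e_{d+1}-2e_d+e_{d-1}.
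\end{equation}
For $\beta=\infty$, $e_d$ is the ground state energy per spin. By the usual concentration argument, the configuration model has the same limits.

\medskip\noindent{\bf Theorem.} {\it There are absolute constants $c,C,d_0>0$ such that, for every $4\le\beta\le\infty$:

(a) For odd $d\ge3$, $D_d\ge0$. For odd $d\ge d_0$, $D_d\ge c/d$.

(b) For even $d\ge4$, $D_d\ge-1/(d-1)$ and $e_{d+2}-2e_d+e_{d-2}\ge0$.

(c) For all $d\le N$, with at most $C\sqrt N$ exceptions,}
\begin{equation}
\frac cd\le(-1)^{d+1}D_d\le\frac Cd .
\end{equation}

Since $\Phi_d$ is within $\ln2/\beta$ of its ground state value, it suffices to prove (a) and (b) for finite $\beta\ge4$. Part (c) will follow from them. We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $d$, $\beta$ and the trial, and $A\asymp B$ if both directions hold.

Our tool is the RSB functional. A {\it trial} $\zeta$ consists of exponents $0=y_0<\dots<y_K=\beta$ and a random sequence $\omega=(\omega_0,\dots,\omega_K)$, called a {\it site}, which determines a spin $\sigma=J\sigma'=\pm1$. The {\it root sign} $J$ is part of $\omega_0$. It is uniform, and independent of $\sigma'$ and the rest of $\omega$. Different sites are independent. Trivial levels can be inserted to give several trials the same exponents, and trials can be mixed by a choice made at level $0$.

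Let $\F_y$ be generated by the levels with $y_l\le y$, and let $\E_y$ be the corresponding conditional expectation. For bounded $X$ set
\begin{equation}
X_\beta=X,\qquad X_y=\frac1{y_l}\ln\E_y\,e^{y_lX_{y_l}}\quad(y_{l-1}\le y<y_l),\qquad R[X]=\E X_0 .
\end{equation}
The map $X\mapsto X_y$ is monotone, convex and additive over independent sites, and it commutes with adding $\F_y$-measurable variables. For $s\le y$, Jensen's inequality gives $\E_sX_y\le X_s\le y^{-1}\ln\E_se^{yX_y}$. The density
\begin{equation}
L^X_y=\exp\Big(yX_y-\int_0^yX_s\,ds\Big)=\prod_{0<y_l\le y}e^{y_l(X_{y_l}-X_{y_{l-1}})}
\end{equation}
is a martingale of mean one. For $\F_y$-measurable $Y$, the chain rule gives
\begin{equation}
\partial_\epsilon(X+\epsilon Y)_s\big|_{\epsilon=0}=\E_s\big[Y L^X_y/L^X_s\big].\label{deriv}
\end{equation}
Changing $X_y$ by at most $a$ changes $\ln L^X_y$ by at most $2ya$. {\it Tilting} a site by a function $w(\omega)$ means multiplying its law by $L^w_\beta$. This replaces $X_y$ by $(X+w)_y-w_y$.

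For $j$ sites of $\zeta$ with $h=\sigma^1+\dots+\sigma^j$, put $F(x)=\beta^{-1}\ln2\cosh\beta(h+x)$. The argument is omitted when $x=0$. The vertex term, bond term and functional are
\begin{equation}
V_j=R[F],\qquad B(\zeta,\tilde\zeta)=R[\sigma\tilde\sigma],\qquad P_d(\zeta)=V_d-\tfrac d2B(\zeta,\zeta).
\end{equation}
The following input combines published results with the standard cavity scheme \cite{ASS,CP}.

\medskip\noindent{\bf Proposition.} $\Phi_d=\inf_\zeta P_d(\zeta)$.

{\it Proof.} The bound $\limsup\le P_d(\zeta)$ is the finite-step RSB bound for prescribed degrees \cite{LO}. The cascade parameters are $y_l/\beta$, and our last level is the thermal average.

For the converse we use Theorem 1.1 of Ref.~\cite{Pan2}. It states that an array of signs $X_i^\ell$, separately exchangeable in sites $i$ and replicas $\ell$, is a weak limit of arrays generated by finite-depth trials on Ruelle cascades if it satisfies the Franz-De Sanctis identities
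\begin{equation}
\E\frac{\langle\Psi f(X_I^1)\prod_{\ell\le r}g(X_I^\ell)\rangle}{\langle g(X_I)\rangle^r}=\E\langle\Psi\rangle\;\E\frac{\langle f(X_I)g(X_I)\rangle}{\langle g(X_I)\rangle}.\label{fds}
\end{equation}
Here $r\ge1$, $I$ is any finite set of sites, $f$ and $g>0$ are arbitrary, and $\Psi$ is any function of the first $r$ replicas at finitely many sites outside $I$.

Fix finitely many pairs $(f_p,g_p)$ and $\epsilon>0$. Let $N$ be large and even, $m=2\lceil N^{4/5}\rceil$ and $s=N^{3/4}$. For even $n\in[N^{9/10},N]$, take the configuration model with an ordered list of $m+2d$ uniformly chosen half-edges left unmatched. Let $X_i$ be the spin at the $i$th of them. For each $p$, add to $-\beta H$ a Poisson$(s)$ number of terms $\ln g_p+t_pf_p$, each evaluated on a uniformly chosen tuple from $X_1,\dots,X_m$. Here $t_p\in[0,\epsilon]$.

Let $\ell_n$ be the expected log-partition function when only the first $m$ half-edges are unmatched. Pairing up the last $2d$ gives exactly the system defining $\ell_n$. Attaching them instead to two new vertices gives the system defining $\ell_{n+2}$, conditioned on all half-edges of those vertices being matched to old vertices. This event has probability $1-O(m/n)$. Any two placements of the new half-edges are related by boundedly many switchings, each of mean cost $O(1)$, so the conditioning has effect $o(1)$. Hence $\ell_{n+2}-\ell_n=\mathcal C+o(1)$, where
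\[
\mathcal C=\E\ln\Big\langle\prod_{v=0,1}2\cosh\Big(\beta\sum_{i=vd+1}^{vd+d}J_iX_i\Big)\Big\rangle-\E\ln\Big\langle\exp\beta\sum_{i=1}^dJ_iX_{2i-1}X_{2i}\Big\rangle .
\]
We have replaced the last $2d$ spins by the first $2d$. This is allowed because a given $X_i$ enters an added term with probability $O(s/m)$. Summing over $n$, the average of $\mathcal C/2$ over $n$ and $t$ is the unperturbed $N^{-1}\E\ln\sum_xe^{-\beta H}$ at size $N$, up to $o(1)$.

Let $Y_p$ be the $t_p$-derivative of the added terms. Its mean thermal variance integrates over $t_p$ to $O(s)$. The log-partition function is convex in $t_p$, and has variance $O(N)$ by bounded differences. Comparison with difference quotients of step $\eta=N^{-1/8}$ therefore bounds the $t_p$-integral of $\E|\langle Y_p\rangle-\E\langle Y_p\rangle|$ by $O(\eta s+\sqrt N/\eta)=o(s)$. Since $\mathcal C$ is bounded, we can choose $n,t$ so that $\mathcal C$ is at most its average plus $o(1)$ and $\E\langle|Y_p-\E\langle Y_p\rangle|\rangle=o(s)$ for all $p$. By Poisson integration by parts, $\E\langle\Psi Y_p\rangle/s$ is, up to $o(1)$, the left side of Eq.~(\ref{fds}) for $f_p$ and $g_pe^{t_pf_p}$. The identity thus holds for $(f_p,g_p)$ up to $O(\epsilon)+o(1)$.

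By polynomial approximation, $\mathcal C$ and both sides of Eq.~(\ref{fds}) are continuous in the law of the array. Take subsequential limits, first in $N$ along the $\liminf$, and then as $\epsilon\to0$ while the list exhausts all rational-valued pairs. The resulting array satisfies Eq.~(\ref{fds}), and $\mathcal C/2\beta$ is at most that $\liminf$. On a trial, the recursion for Ruelle cascades \cite{book} gives $\mathcal C=2\beta P_d$. The cited theorem completes the proof. $\square$

\medskip
Fix $d$ and let $\zeta$ run through a minimizing sequence for $P_d$. From now on, $o(1)$ refers to this sequence. Using the same $\zeta$ at connectivities $d\pm1$ gives
\begin{equation}
D_d\ge2V_d-V_{d-1}-V_{d+1}-o(1),\label{basic}
\end{equation}
and likewise for steps of two. We need a structural property of each term in $P_d$. For the bond term it is the positivity that underlies interpolation.

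\medskip\noindent{\bf Lemma 1.} {\it For a signed combination $\delta$ of trials with total weight zero, $\|\delta\|^2:=-B(\delta,\delta)\ge0$.}

{\it Proof.} By symmetry, $B=R[X]$ with $X=-\sigma\tilde\sigma$. At the top level, $e^{\beta X}$ has the form $w(\omega)w(\tilde\omega)(1-\mathcal K(\omega,\tilde\omega))$, with $w>0$ and a positive semidefinite kernel $|\mathcal K|<1$. Averaging the two sites independently preserves this form. So does a power $\alpha\in(0,1)$, since $1-(1-\mathcal K)^\alpha$ has nonnegative Taylor coefficients. Thus $y_1X_0=\ln w(\omega)+\ln w(\tilde\omega)-\sum_{r\ge1}\mathcal K^r/r$, and $\delta$ annihilates the first two terms. $\square$

\medskip
For the vertex term, define the messages of a site by
\begin{equation}
a_y^\pm=(\pm\sigma)_y=\gamma_y\pm u_y,\qquad t_y=1-|u_y|,\qquad\tau_y=\E t_y .
\end{equation}
Here $|a_y^\pm|\le1$ and $\gamma_y\ge0$. The {\it softness} $t_y$ vanishes when the spin is determined by $\F_y$. Let $A_y^\pm$, $\Gamma_y$, $h_y$ and $T_y$ be the sums of $a_y^\pm$, $\gamma_y$, $u_y$ and $t_y$ over the sites at a vertex. Put
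\[
F^{(y)}(x)=\Gamma_y+y^{-1}\ln2\cosh y(h_y+x),\qquad S(z)=\ln2\cosh z-z\tanh z,\qquad\varphi(z)=2S(z)\cosh z .
\]
Then $F^{(\beta)}=F$. For fixed $s$, $F_s^{(y)}$ is continuous in $y\ge s$, because averaging $e^{y_lA^\pm}$ over level $l$ replaces $A^\pm$ by its value at the previous level. Between exponents, $\partial_yF^{(y)}(x)=-S(y(h_y+x))/y^2\le0$. Together with $F(x)\ge|h+x|$ and Eq.~(\ref{deriv}), this gives
\begin{gather}
\Gamma_y+|h_y+x|\le F_y(x)\le F^{(y)}(x),\label{sand}\\
\partial_yR[F^{(y)}]=-y^{-2}\,\E[G_y\varphi(yh_y)],\qquad G_y=\exp\Big(y\Gamma_y-\int_0^yF_s^{(y)}ds\Big).\label{tele}
\end{gather}
The outer bounds in Eq.~(\ref{sand}) differ by at most $\ln2/y$. Hence $L_y:=L^F_y$ satisfies
\begin{equation}
G_ye^{y|h_y|}\le L_y\le4G_ye^{y|h_y|}.\label{LG}
\end{equation}

Following harmonic analysis on semigroups \cite{BCR}, call a function of $x$ and any number of sites a {\it mixture} if it equals $\int e^{i\xi x}\prod_j\chi(\omega^j)\,\nu(d\xi,d\chi)$. Here $\nu$ is a finite positive measure that does not depend on the number of sites, $|\chi|\le1$, and flipping the root sign conjugates $\chi$. The mass of $\nu$ is the value of the mixture with no sites and $x=0$. Products of mixtures are mixtures, and so are positive sums of finite total mass. Any $f(h_s+x)$ whose Fourier transform is nonnegative and integrable is a mixture. This includes $f(z)=(2\cosh z)^{-q}$ for $q>0$, by Euler's beta integral.

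\medskip\noindent{\bf Lemma 2.} {\it Let $s\le y$, and let $p>0$ be at most $y$ and at most every exponent above $s$. Then
\begin{equation}
F_s^{(y)}(x)-\Gamma_s=p^{-1}\ln2\cosh p(h_s+x)-M'\label{mix}
\end{equation}
for a mixture $M'$, and $\exp[-q(F_s^{(y)}(x)-\Gamma_s)]$ is a mixture for every $q>0$. The functions $\chi$ are $\F_s$-measurable.}

{\it Proof.} With $z=p(h_s+x)$, we show by downward induction that $\exp[p(F_s^{(y)}(x)-\Gamma_s)]=2\cosh z-M$ for a mixture $M$. Positivity of the left side forces the mass of $M$ to be below $2$. Both claims then follow by expanding in $M/(2\cosh z)$.

For $s=p=y$ we have $M=0$. Lowering $p$ to $\alpha p$ replaces $M$ by
\[
f(z)+\big[(2\cosh z)^\alpha-(2\cosh z-M)^\alpha\big],\qquad f(z)=2\cosh\alpha z-(2\cosh z)^\alpha .
\]
The bracket is a positive series in the mixtures $M^r(2\cosh z)^{\alpha-r}$, $r\ge1$. The function $f$ decays and solves $\alpha^2f-f''=4\alpha(1-\alpha)(2\cosh z)^{\alpha-2}$, so its Fourier transform is positive.

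When $p=y_l$, we average over level $l$. This reproduces the $\cosh$ term at the previous level, and replaces $\chi$ by $\E_{y_{l-1}}[e^{y_l(\gamma_{y_l}-\gamma_{y_{l-1}})}\chi]$. The latter has modulus at most one by Cauchy-Schwarz. $\square$

\medskip
It follows that $G_y$ is $\prod_jb(\omega^j)$ times a mixture $\nu_y$ of mass $1/2$, where $b=(L_y^\sigma L_y^{-\sigma})^{1/2}\le e^y$ and $\E b\le1$. Let $a$ be a bounded real function of one site that is unaffected by the root sign. With $j$ sites,
\begin{equation}
\E\Big[G_ye^{i\xi h_y}\prod_{r\le j}a(\omega^r)\Big]=\int\lambda_a^j\,d\nu_y,\qquad\lambda_a(\xi,\chi)=\E[b\chi e^{i\xi u_y}a]\in\mathbb R .\label{char}
\end{equation}
We write $\lambda$ for $\lambda_1\in[-1,1]$. In the same way, $G_y$ times any $\F_y$-measurable mixture at $x=0$ has nonnegative mean when $j$ is even.

Since $\varphi-\varphi''=2/\cosh z$, we have
\begin{equation}
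\varphi(yh)=\int p_y(\xi)e^{i\xi h}d\xi,\qquad p_y(\xi)=\frac{1}{y\,(1+\xi^2/y^2)\cosh(\pi\xi/2y)}>0 .\label{py}
\end{equation}
For $y<y_1$, $R[F^{(y)}]=j\E\gamma_0+y^{-1}\E\ln2\cosh yh_0$, and $\ln\cosh z=\int(1-\cos\xi z)\,d\xi/(2\xi\sinh(\pi\xi/2))$. Integrating Eq.~(\ref{tele}) from such a $y<2$ up to $\beta$ yields
\begin{equation}
V_j={\rm const}+j\,\E\gamma_0+\int_{[-1,1]}(1-\lambda^j)\,\mu(d\lambda),\label{moment}
\end{equation}
with one positive measure $\mu$ for all $j$. Consequently,
\begin{equation}
D_d\ge\int\lambda^{d-1}(1-\lambda)^2d\mu-o(1),\qquad e_{d+2}-2e_d+e_{d-2}\ge\int\lambda^{d-2}(1-\lambda^2)^2d\mu-o(1).\label{Q}
\end{equation}
This proves the first claim of (a) and the second claim of (b).

We now use optimality. Put $k=d-1$. The {\it outgoing} trial $\hat\zeta$ consists of $k$ sites of $\zeta$ and a uniform spin $\sigma^0$ drawn at exponent $\beta$, tilted by $\sigma^0h$. Its spin is $\sigma^0$ times a fresh root sign. Its law on $\F_y$ has density $L_y$, and up to that sign its messages are $\hat a_y^\pm=F_y(\pm1)-F_y$. Adding a site of $\tilde\zeta$ to these $k$ sites increases the vertex term by $B(\hat\zeta,\tilde\zeta)$.

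Let $\psi_y$ be the trial with a uniform spin drawn at exponent $y$, and let $c_y=y^{-1}\ln\cosh y$. For $y\le y'$ we have $B(\psi_y,\psi_{y'})=c_{y'}$, so
\begin{equation}
\|\psi_{y'}-\psi_y\|^2=c_{y'}-c_y\le\min\{1,(y'-y)/2\}.\label{psi}
\end{equation}
Define
\begin{equation}
\Theta_y=B(\zeta,\psi_y)-c_y=R[\theta_y],\qquad\theta_y=\gamma_y+\frac1y\ln\frac{\cosh yu_y}{\cosh y}\in[-1,1].
\end{equation}
It is continuous in $y$, and $\Theta_\beta=0$. Hats will mark the corresponding quantities for $\hat\zeta$.

\medskip\noindent{\bf Lemma 3.} {\it Uniformly in $y$, $\hat\Theta_y=\Theta_y+o(1)$. Moreover, $k\int\lambda^{d-2}(1-\lambda)^2d\mu\le1+o(1)$.}

{\it Proof.} For $\delta=\tilde\zeta-\zeta$ and $0\le\eta\le1$, $P_d(\zeta+\eta\delta)$ is a polynomial in $\eta$ with coefficients bounded in terms of $d$. Its linear coefficient is $d\,B(\hat\zeta-\zeta,\delta)$. For $\tilde\zeta=\hat\zeta$ this is $-d\|\hat\zeta-\zeta\|^2$, so optimality forces $\|\hat\zeta-\zeta\|=o(1)$. The first claim follows from $\hat\Theta_y-\Theta_y=B(\hat\zeta-\zeta,\psi_y-\psi_\beta)$ and Cauchy-Schwarz.

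Next take $\tilde\zeta=\psi_\beta$. A site of this type just adds $c_\beta$ to the vertex term. The linear coefficient is $o(1)$, so the quadratic coefficient
\[
\tfrac d2\big[k(V_d-2V_{d-1}+V_{d-2})+\|\delta\|^2\big]
\]
is at least $-o(1)$. Now use Eq.~(\ref{moment}) and $\|\delta\|^2=c_\beta-B(\zeta,\zeta)\le1$. $\square$

\medskip
For even $d$ we have $\lambda^{d-1}\ge-\lambda^{d-2}$, so Lemma 3 and Eq.~(\ref{Q}) finish the proof of (b). The bound $D_d\ge c/d$ requires three estimates that do not involve optimality.

\medskip\noindent{\bf Lemma 4.} {\it For any trial and $0<y\le s\le4$:

(i) $\E_y(1\pm u_s)\asymp1\pm u_y$, and hence $\tau_s\lesssim\tau_y$.

(ii) $\E_y(a_s^\pm-a_y^\pm)^2\lesssim t_y$, and $a_y^\pm-Cst_y\le\E_ya_s^\pm\le a_y^\pm\le s^{-1}\ln\E_ye^{sa_s^\pm}\le a_y^\pm+Cst_y$.

(iii) $\Theta$ is nonincreasing on $(0,\beta]$, $-\partial_y\Theta_y\asymp\tau_y$ between exponents, and $y\tau_y+\E\gamma_y\lesssim\Theta_{y/2}$.}

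{\it Proof.} If $Y\in[0,2]$ is $\F_s$-measurable, integrating Eq.~(\ref{deriv}) along $\pm\epsilon Y$ gives $Y_y\asymp\E_yY\asymp-(-Y)_y$. Apply this to the two terms in $2(1-u)=(1-a^+)+(1+a^-)$, and symmetrically to $1+u$. This gives (i).

If $u_y\ge0$, say, then $1-a_s^+$ and $1+a_s^-$ lie in $[0,2]$ and have conditional mean $\lesssim t_y$. This gives the second moment in (ii). The rest follows from Jensen's inequality and a Taylor expansion.

For (iii), $-\partial_y\theta_y=y^{-2}\int_{y|u_y|}^yz\cosh^{-2}z\,dz$. This is always nonnegative, and it is $\asymp t_y$ for $y\le4$, where the density in Eq.~(\ref{deriv}) is $\asymp1$. Thus $y\tau_y\lesssim\Theta_{y/2}-\Theta_y$ by (i). Finally, $\gamma_y\le\theta_y+yt_y$ and $\E\theta_y\le\Theta_y$. $\square$

\medskip
From here on $d$ is odd, and the vertex has an {\it even} number $k=d-1$ of sites unless stated otherwise. We measure the weight of small fields by
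\begin{equation}
Z_y(\kappa)=\E[G_ye^{-\kappa|h_y|}].
\end{equation}

\noindent{\bf Lemma 5.} {\it Let $0<y\le4$.

(i) $\kappa Z_y(\kappa)$ is nondecreasing in $\kappa$, and $\E[L_ye^{-2\kappa|h_y|}]\asymp Z_y(\kappa)$ for $\kappa\ge y$.

(ii) If $|\rho|\lesssim1$ and $|\rho|d\tau_y\lesssim1$, inserting $e^{\rho T_y}$ into $Z_y(\kappa)$ changes $Z_y(\kappa)+2^{-k}$ by a bounded factor.}

{\it Proof.} By Eq.~(\ref{char}), $Z_y(\kappa)$ is the integral of $\lambda^k\ge0$ against $\nu_y$ and the Cauchy density $\kappa/\pi(\kappa^2+\xi^2)$. Since $\kappa^2/(\kappa^2+\xi^2)$ increases with $\kappa$, the first claim holds. By Eq.~(\ref{LG}), $\E[L_ye^{-2\kappa|h_y|}]\asymp Z_y(2\kappa-y)$, which lies between $Z_y(\kappa)/2$ and $Z_y(\kappa)$.

For (ii), take $a=e^{\rho t_y}$. Then $|\lambda_a-\lambda|\lesssim|\rho|\tau_y\lesssim1/d$. By Minkowski's inequality, the $L^k$ norms of $\lambda_a$ and $\lambda$ differ by $O(1/d)$. Replace each norm by its maximum with $1/2$ and take $k$th powers. $\square$

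\medskip\noindent{\bf Lemma 6.} {\it If $0<y\le y'\le\kappa\le4$ and $d\kappa^2\tau_y\lesssim1$, then}
\begin{equation}
\hat\tau_y\lesssim Z_y(\kappa)+2^{-k},\qquad Z_y(\kappa)\lesssim Z_{y'}(\kappa)+2^{-k}.\label{transfer}
\end{equation}

{\it Proof.} By Eq.~(\ref{LG}) and Lemma 5, it suffices to prove
\begin{equation}
\hat t_y\lesssim e^{-2\kappa|h_y|+C\kappa^2T_y},\qquad\E_y\Big[\frac{L_{y'}}{L_y}e^{-2\kappa|h_{y'}|}\Big]\gtrsim e^{-2\kappa|h_y|-C\kappa^2T_y}.\label{point}
\end{equation}
The function $f(x)=F_\kappa(x)-A_\kappa^+-x$ is convex and nonincreasing. By Eq.~(\ref{sand}), $0\le f(x)\le\kappa^{-1}e^{-2\kappa(h_\kappa+x)}$. Therefore $1-\hat u_\kappa=[f(-1)-f(1)]/2\le\kappa f(-1-1/\kappa)$, and so $1-\hat u_\kappa\lesssim\min\{1,e^{-2\kappa h_\kappa}\}$.

Apply Lemma 4(i) to $\hat\zeta$, and use $F_s\ge A_s^+$ and $e^{\kappa F_\kappa}\le e^{\kappa A_\kappa^+}(1+e^{-2\kappa h_\kappa})$. This gives
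\[
1-\hat u_y\lesssim\E_y\Big[\frac{L_\kappa}{L_y}\min\{1,e^{-2\kappa h_\kappa}\}\Big]\le2e^{-2\kappa h_y}\prod_j\E_ye^{W^j},\qquad W=\kappa(a_\kappa^--a_y^-)-\int_y^\kappa(a_s^+-a_y^+)ds .
\]
Each $W$ is bounded, and its first two conditional moments are $O(\kappa^2t_y)$ by Lemma 4(ii). The same argument applies to $1+\hat u_y$, which proves the first bound in Eq.~(\ref{point}).

For the second bound, Lemma 4(ii) and Eq.~(\ref{sand}) give
\begin{gather*}
\E_yF_{y'}\ge\Gamma_y+|h_y|-C\kappa T_y,\qquad\E_y|h_{y'}-h_y|\lesssim\kappa T_y+\sqrt{T_y},\\
F_y\le\kappa^{-1}\ln\sum_\pm\E_ye^{\kappa A_\kappa^\pm}\le\Gamma_y+|h_y|+\kappa^{-1}\ln2+C\kappa T_y .
\end{gather*}
Since $\E_yF_s\le F_y$ for $s\ge y$, we get $\E_y\ln(L_{y'}/L_y)\ge y'(\E_yF_{y'}-F_y)\ge-\ln2-C\kappa^2T_y$. Jensen's inequality and $\kappa\sqrt{T_y}\le1+\kappa^2T_y$ finish the proof. $\square$

\medskip
We can now prove the two estimates announced at the start. Both hold for all sufficiently late members of the minimizing sequence.

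\medskip\noindent{\bf Lemma 7.} {\it For $0<y\le4$, $\tau_y\lesssim1/(dy^2)$.}

{\it Proof.} We compare $\zeta$ with a collapsed trial $\zeta^y$. Keep the levels up to $y$, tilt by $\theta_y$, and then draw the spin at exponent $y$ with conditional mean $\tanh(yu_y)/\tanh y$. Averaging $\theta_y\pm\sigma$ over this new spin at exponent $y$ returns exactly $a_y^\pm$.

It follows that $B(\zeta^y,\psi)=B(\zeta,\psi)-\Theta_y$ whenever the spin of $\psi$ is $\F_y$-measurable. Taking $\psi=\zeta^y$ gives $\|\zeta-\zeta^y\|^2=B(\zeta^y,\zeta^y)-B(\zeta,\zeta)+2\Theta_y$. Also, $F\le y^{-1}\ln2\cosh yh$ shows that the vertex term of $\zeta^y$ is at most $R[F^{(y)}]-d\Theta_y$, with $d$ sites. Optimality of $\zeta$ now yields
\begin{equation}
\tfrac d2\|\zeta-\zeta^y\|^2\le R[F^{(y)}]-R[F]+o(1)\lesssim Z_y(y)/y+o(1).\label{collapse}
\end{equation}
For the last step, use Eq.~(\ref{deriv}), the bound $F^{(y)}-F_y\le y^{-1}e^{-2y|h_y|}$ and Lemma 5(i). Removing the $d$th site costs only a bounded factor, since it changes $F_y$ and $h_y$ by at most one.

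For $y'\ge y$ we have $B(\zeta^y,\psi_{y'})=c_{y'}$, so $B(\zeta-\zeta^y,\psi_{y'}-\psi_y)=\Theta_{y'}-\Theta_y$. By Cauchy-Schwarz,
\begin{equation}
d(\Theta_y-\Theta_{y'})^2\lesssim(c_{y'}-c_y)\big[Z_y(y)/y+o(1)\big].\label{up1}
\end{equation}

To bound $Z_y(y)$, apply Eq.~(\ref{mix}) to $F_y=F_y^{(\beta)}$ with $p=y$. It shows that
\[
\hat\gamma_y=\tfrac12[F_y(1)+F_y(-1)]-F_y=\frac1{2y}\ln\Big(1+\frac{\sinh^2y}{\cosh^2yh_y}\Big)+\text{a mixture},
\]
where the mixture is $M'$ weighted by $1-\cos\xi\ge0$. Since $k$ is even, its product with $G_y$ has nonnegative mean. The first term is $\gtrsim ye^{-2y|h_y|}$. Using $L_y\ge G_y$, $\hat\gamma_y\ge0$ and Lemmas 3, 4(iii) and 5(i), we get
\begin{equation}
yZ_y(y)\lesssim\E[L_y\hat\gamma_y]\lesssim\hat\Theta_{y/2}=\Theta_{y/2}+o(1).\label{up2}
\end{equation}

Let $\Lambda$ be the maximum of $dy\Theta_y$ over $y=2,1,\frac12,\dots$. Terms with $y<1/d$ are at most one. For dyadic $1/d\le y\le1$, Eqs.~(\ref{psi}), (\ref{up1}) and (\ref{up2}) give
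\[
\Theta_y-\Theta_{2y}\lesssim\frac{\sqrt{\Lambda+1}}{dy}.
\]
Taking $y=2$ and $y'=\beta$ gives $\Theta_2\lesssim\sqrt{\Lambda+1}/d$. Summing the geometric series shows $\Lambda\lesssim\sqrt{\Lambda+1}$, so $\Lambda\lesssim1$. Finally, $\tau_y\lesssim\Theta_{y/2}/y$ by Lemma 4(iii). $\square$

\medskip\noindent{\bf Lemma 8.} {\it For large odd $d$ and $2\le s\le4$, $Z_s(4)\gtrsim1/d$.}

{\it Proof.} By the second bound in Eq.~(\ref{transfer}), it suffices to find $y'\le2$ with $d\tau_{y'}\lesssim1$ and $Z_{y'}(4)\gtrsim1/d$. Consider the dyadic numbers in $[1/(2d),1]$.

Suppose first that $d\tau_y<1$ at all of them, and let $y'$ be the smallest. Then $y'<1/d$, so $G_{y'}\asymp1$. Since $\E h_{y'}^2\le d$, we have $Z_{y'}(d^{-1/2})\gtrsim1$. Lemma 5(i) gives $Z_{y'}(4)\gtrsim d^{-1/2}$.

Otherwise, let $y_*$ be the largest with $d\tau_{y_*}\ge1$, and put $y'=2y_*$. Then $d\tau_{y'}\lesssim1$, by maximality or, if $y'=2$, by Lemma 7. By Lemmas 3 and 4, the integrals of $\hat\tau$ and $\tau$ over $[y_*/2,y_*]$ are comparable. The $o(1)$ error is harmless because the second integral is $\gtrsim d^{-2}$. Some $y$ in this interval therefore has $\hat\tau_y\gtrsim\tau_y$.

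By Lemmas 4(i) and 7, $v=d\tau_y$ satisfies $1\lesssim v\lesssim y^{-2}$. Choose $\kappa=\max\{y',\min\{1,v^{-1/2}\}\}$, so that $\kappa^2v\lesssim1$ and $\kappa v\gtrsim1$. Lemmas 6 and 5(i) give
\[
v/d\lesssim\hat\tau_y\lesssim Z_{y'}(\kappa)+2^{-k}\le(4/\kappa)Z_{y'}(4)+2^{-k}.
\]
For large $d$, it follows that $Z_{y'}(4)\gtrsim\kappa v/d\gtrsim1/d$. $\square$

\medskip
We now complete the proof of (a). The integrand $q(\lambda)=\lambda^k(1-\lambda)^2$ in Eq.~(\ref{Q}) is nonnegative. We may therefore keep only the part of $\mu$ that comes from $2\le y\le4$ in Eq.~(\ref{tele}):
\begin{equation}
D_d+o(1)\ge\int_2^4\frac{dy}{y^2}\iint q(\lambda(\xi,\chi))\,p_y(\xi)\,d\xi\,d\nu_y .\label{final}
\end{equation}
In this range, $p_y(\xi+\pi)\asymp p_y(\xi)$ by Eq.~(\ref{py}). Since $|e^{i\pi u_y}+1|\le\pi t_y$, Lemma 7 gives
\begin{equation}
|\lambda(\xi+\pi,\chi)+\lambda(\xi,\chi)|\lesssim\tau_y\lesssim1/d .
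\end{equation}
If $|\lambda(\xi,\chi)|\ge1/2$ and $d$ is large, these two values have opposite signs and comparable $k$th powers. The negative one has $(1-\lambda)^2\ge1$. Hence in all cases
\[
q(\lambda(\xi,\chi))+q(\lambda(\xi+\pi,\chi))\gtrsim\lambda(\xi,\chi)^k-2^{-k}.
\]
Integrating, the inner double integral in Eq.~(\ref{final}) is $\gtrsim\E[G_y\varphi(yh_y)]-C2^{-k}$. As $\varphi(z)\gtrsim e^{-|z|}$, the expectation is $\gtrsim Z_y(4)\gtrsim1/d$ by Lemma 8. This proves (a).

For (c), put $U_d=e_{d+2}-2e_d+e_{d-2}=D_{d-1}+2D_d+D_{d+1}$. A union bound gives $0\le\Phi_d\le\sqrt{d\ln2}+\ln2/\beta$. By (b), $\Phi_d$ is concave along even $d$, so its increments there are nonnegative and $O(d^{-1/2})$. Thus the sum of $U_d\ge0$ over even $d\ge N$ is $O(N^{-1/2})$. Only $O(\sqrt N)$ even $d\in[N,2N]$ can then have $U_d>c/d$. For every other large even $d$, parts (a) and (b) give
\[
-\frac1{d-1}\le D_d\le-\frac c{2d},\qquad\frac c{d+1}\le D_{d+1}\le\frac cd+\frac2{d-1}.
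\]
Summing the exceptions over dyadic ranges and adjusting the constants proves (c). $\square$

\medskip
The theorem can be compared with the energies published in Table I of Ref.~\cite{B1}. They give $dD_d\approx0.24$, $0.24$, $0.27$ and $0.22$ for $d=5,7,9,15$, and $dD_d\approx-0.07$ and $-0.10$ for $d=6,8$. The alternating sign and the $1/d$ scale thus appear already at low connectivity.

It also constrains how such data are fitted. Suppose that
\begin{equation}
e_d=E_\pm\sqrt d+f_\pm/\sqrt d+g_\pm/d+o(1/d),
\end{equation}
with upper signs for even $d$ and lower signs for odd $d$. Parts (a) and (b) then force $E_+=E_-$, $f_+=f_-$ and $c/2\le g_+-g_-\le1/2$. Hence the two straight lines drawn in Ref.~\cite{B1} for $e_d/\sqrt d$ against $1/d$ cannot both be exact. The branches do remain distinct, but in these variables they separate at order $d^{-3/2}$, a power absent from an expansion in $1/d$.

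Several questions remain open. We have not computed $c$ or $d_0$, and we have not shown that $(-1)^{d+1}dD_d$ converges. The exceptional set in (c) would be finite if one could show $U_d=o(1/d)$ for even $d$. The argument also does not address the ground state entropy, whose dependence on parity in Ref.~\cite{B1} would require control of the small fields as $y\to\infty$.

\end{document}
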